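# Band gaps of dispersive photonic crystals near a Lorentz pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the spectrum of a photonic crystal near a pole of its Lorentz permittivity, where infinitely many bands accumulate. The results hold for the full three-dimensional Maxwell system with separated Lipschitz inclusions of any shape and size, and for planar TM waves. They are governed by the same crystal with perfectly conducting inclusions. The Lebesgue density of the spectrum just below the pole is $0$ if the pole frequency lies in a gap of that crystal and $1$ if it lies inside a band. For smooth inclusions it is $1/2$ at a simple spectral edge. In the first case there are infinitely many complete band gaps. We also give a necessary and sufficient condition for a band gap above the pole. As an application, every lossless Lorentz material, shaped into nearly touching spheres of suitable size and placed in vacuum along any connected periodic sphere packing, has infinitely many complete band gaps. Non-dispersive spheres have a complete gap for a set of permittivities of density one.

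## 1. Introduction

A material interacts most strongly with light near its resonance frequencies. In the lossless Lorentz model of a crystal with inclusions $\Omega$ and host $\Omega'$,

$$\epsilon(\cdot,\lambda)=\epsilon_1(\lambda)\chi_\Omega+\epsilon_2(\lambda)\chi_{\Omega'},\qquad \epsilon_m(\lambda)=a_m+\sum_{\ell=1}^{L_m}\frac{b_{m,\ell}}{c_{m,\ell}-\lambda},\qquad\lambda=\omega^2,\tag{1.1}$$

with positive constants, each resonance is a real pole. Maxwell's equations then lead to the operator function $\mathcal T(\lambda)=\operatorname{curl}\operatorname{curl}-\lambda\epsilon(\cdot,\lambda)$, whose negative is a rational Nevanlinna function.

Engström, Langer and Tretter [ELT17] developed variational principles for such functions under a compact resolvent hypothesis, which covers planar TM waves but not the three-dimensional system. They proved that, for each quasi-momentum $k$, eigenvalues accumulate at a pole $c$ from the left and not from the right; for damped models see [ET18]. Propagation, however, depends on the union of the spectra over all $k$. This leaves two questions. Do the bands below $c$ fill an interval, or do they leave gaps? And when is there a band gap above $c$?

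In one dimension infinitely many gaps are known to occur [AD23, Theorem 3.9]. In higher dimensions the resonances of an inclusion become much more crowded. Computations show both nearly flat and metal-like bands there [HBJ+03], and finitely many branches of a dilute scalar model are analysed in [AD26]. On the second question, [ELT17] contains a sufficient condition and a numerical example without a gap.

Here we treat both questions for the full Maxwell system and arbitrary separated inclusions. Let $c$ be a pole of $\epsilon_1$, let $w_0=c\,\epsilon_2(c)$ be finite and non-zero, and let $\Sigma$ be the spectrum of $\operatorname{curl}\operatorname{curl}$ in $\Omega'$ with perfectly conducting boundary. We prove that

$$\lim_{\delta\searrow0}\frac{|\sigma(\mathcal T)\cap(c-\delta,c)|}{\delta}=\begin{cases}0&\text{if }w_0\notin\Sigma,\\ 1/2&\text{if }w_0\text{ is a simple edge of }\Sigma\text{ and }\partial\Omega\text{ is smooth},\\ 1&\text{if }w_0\text{ is an interior point of a band of }\Sigma\end{cases}$$

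(Theorems 4.2 and 4.3). The first and third cases cover all $w_0$ outside a discrete set. In the first case infinitely many complete gaps accumulate at $c$. Moreover, there is a band gap immediately above $c$ if and only if $\Sigma$ has a gap immediately above $w_0$ (Theorem 4.4).

We apply the theory to opals, that is, to packings of equal spheres. Nearly touching Lorentz spheres of suitable size have infinitely many complete gaps, whether the packing is simple cubic, body- or face-centred cubic, diamond, or a close packing with arbitrary stacking faults (Theorem 5.2). Hence the Bethe–Sommerfeld property, finiteness of the number of gaps, fails for the simplest dispersive crystals in three dimensions. This is distinct from the high-frequency conjecture for non-dispersive media [Kuc01, Conjecture 7.8], to which [AGQ26] gives planar counterexamples with infinitely many length scales and announces three-dimensional ones. Our method also gives complete gaps for non-dispersive spheres. High-contrast Maxwell operators were studied in [Fil03], [LVJA21], but we know of no earlier proof of a complete gap for separated non-magnetic spheres.

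The difficulty below the pole is that $\epsilon_1\to+\infty$, so waves enter the inclusions and resonate. Off the real axis they are expelled by the skin effect (see [HJN08] for smooth bodies). We carry this information to the real axis by the weak type inequality of Boole, Kolmogorov and Loomis [Loo46], whose operator versions are familiar from localization theory [AEN+06]. The main point is that the exceptional set is produced by a single inclusion and therefore does not depend on $k$. The value $1/2$ is an instance of the Cauchy law for Nevanlinna functions, cf. [AW15].

Section 2 introduces the operators. Section 3 estimates the field scattered by one inclusion, and Section 4 contains the theorems on the spectrum near the pole. Section 5 deals with opals. In Section 6 we settle two numerical examples of [ELT17].

We write $\sigma(\cdot)$ and $\rho(\cdot)$ for spectrum and resolvent set, $|\cdot|$ for Lebesgue measure, and $(\cdot,\cdot)_O$, $\|\cdot\|_O$ for the scalar product and norm of $L^2(O)$, scalar or vector-valued. For a set $D$ we put $D^s=\{x:\operatorname{dist}(x,D)<s\}$. Positive constants $C$ may change from line to line.

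## 2. Operator theoretic framework

We treat two cases together. In the *Maxwell case* $d=3$ and $E$ takes values in $\mathbb C^3$. In the *TM case* $d=2$ and $E=(0,0,u(x_1,x_2))$; all spaces of gradient fields below are then to be read as $\{0\}$. Put $L=\operatorname{curl}\operatorname{curl}$. If $LE=wE$ in an open set and $w\ne0$, then $\operatorname{div}E=0$ and $(\Delta+w)E=0$ there, so $E$ is real analytic.

For open $O\subset\mathbb R^d$ let $V(O)$ be the closure of $C_0^\infty(O)$ in the norm $\|E\|_V^2=\|\operatorname{curl}E\|^2+\|E\|^2$. Its elements are extended by zero, and $V(O)'$ is its anti-dual. We use the following known facts; see [Mon03, Chapter 3], [Web80], [HLZ12] and, for the theorem of Nečas, [McL00, Theorem 4.24], respectively.

**Proposition 2.1.** *Let $O$ be a bounded open set with Lipschitz boundary.*

i) *$V(O)$ consists of all $E\in V(\mathbb R^d)$ that vanish outside $O$.*

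ii) *The space $\{E\in V(O):\operatorname{div}E\in L^2(O)\}$ is compactly embedded in $L^2(O)$.*

iii) *For $d=3$ there is a bounded extension operator $H(\operatorname{curl};O)\to H(\operatorname{curl};\mathbb R^3)=V(\mathbb R^3)$.*

iv) *If $p\in H^1(O)$ and $\Delta p\in L^2(O)$, then each of the norms $\|p\|_{H^1(\partial O)}$, $\|\partial_{\mathbf n}p\|_{L^2(\partial O)}$ is at most $C$ times the other, plus $C(\|p\|_{H^1(O)}+\|\Delta p\|)$.*

By Fourier transformation every $E\in V(\mathbb R^3)$ has an $L^2$-orthogonal decomposition

$$E=Z+\nabla p,\qquad \operatorname{div}Z=0,\quad\|\nabla Z\|=\|\operatorname{curl}E\|,\quad p\in H^1_{\rm loc}(\mathbb R^3).\tag{2.1}$$

Let $D\ne\emptyset$ be a bounded open set with Lipschitz boundary, not necessarily connected. The inclusions are translates $D_j=D+x_j$ with $\operatorname{dist}(D_i,D_j)\ge d_0>0$ for $i\neq j$. Put $\Omega=\bigcup_jD_j$ and $\Omega'=\mathbb R^d\setminus\overline\Omega$. The crystal is *periodic* if the $x_j$ form a lattice $\Gamma$; this is assumed only where stated. With $L$ defined by the form $\|\operatorname{curl}E\|^2$ on $V(\mathbb R^d)$, set

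$$T(z,w)=L-z\chi_\Omega-w\chi_{\Omega'},\qquad\mathcal T(\lambda)=T(z(\lambda),w(\lambda)).$$

**Standing assumption.** The functions $z(\cdot)$, $w(\cdot)$ are rational, real on $\mathbb R$, and have non-negative imaginary part in the upper half-plane. The point $c\in\mathbb R$ is a pole of $z$ but not of $w$, and $w_0:=w(c)\ne0$.

Then $z(\lambda)=\beta/(c-\lambda)+O(1)$ near $c$, with $\beta>0$. The model (1.1) corresponds to $z=\lambda\epsilon_1$, $w=\lambda\epsilon_2$; note that $\lambda b/(c-\lambda)=-b+bc/(c-\lambda)$. A real $\lambda$ that is not a pole belongs to $\sigma(\mathcal T)$ if $0\in\sigma(\mathcal T(\lambda))$, and to $\rho(\mathcal T)$ otherwise. A *(complete) band gap* is a component of the open set $\rho(\mathcal T)$.

The *perfectly conducting crystal* is the operator $A$ in $L^2(\Omega')$ with form $\|\operatorname{curl}E\|^2$ on $V(\Omega')$. We put $\Sigma=\sigma(A)$.

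In the periodic case $A$ is the direct integral of the operators $A_k$ with forms $\|(\nabla+\mathrm ik)\times E\|^2$ on $V(\Omega'/\Gamma)$. Let $P_k$ be the orthogonal projection onto $(\nabla+\mathrm ik)H_0^1(\Omega'/\Gamma)$. Both $(A_k+1)^{-1}$ and $P_k$ are norm continuous in $k$; for $P_k$ this holds because $\nabla+\mathrm ik$ is bounded from below on $H_0^1(\Omega'/\Gamma)$. The operator $A_k$ vanishes on $\operatorname{ran}P_k$. Its part $A_k^\perp$ in $\ker P_k$ has compact resolvent by Proposition 2.1 ii).

The eigenvalues $\nu_1(k)\le\nu_2(k)\le\cdots$ of $A_k^\perp$ are even in $k$ and periodic with respect to the dual lattice. Since $(A_k+1)^{-1}-P_k$ is a continuous family of compact operators, they are continuous, and $\min\nu_n\to\infty$. The intervals $[\min\nu_n,\max\nu_n]$ are the *bands* of $A$. Apart from the point $0$, their union is $\Sigma$.

Let $K\subset\Omega'$ be a compact set with disjoint translates $K+x_j\subset\Omega'$, where we take one $x_j$ to be $0$. For a bounded self-adjoint operator $W$ in $L^2(K)$, let $\mathbf W$ be the direct sum of its translates, extended by zero. Then $\|\mathbf W\|=\|W\|$. In the periodic case $\mathbf W$ has the fibres $W_k=\mathrm e^{-\mathrm ik\cdot x}W\mathrm e^{\mathrm ik\cdot x}$.

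**Proposition 2.2.** *Let the crystal be periodic, $w\in\mathbb R\setminus\{0\}$, and $4\|W\|\le\min\{1,|w|\}$. There are real numbers $\nu_n(k,W,w)$, continuous in $(k,W,w)$, with the following properties.*

i) $|\nu_n(k,W,w)-\nu_n(k)|\le2\|W\|$.

ii) *$w\in\sigma(A_k+W_k)$ if and only if $w=\nu_n(k,W,w)$ for some $n$. Further, $w\in\sigma(A+\mathbf W)$ if and only if this holds for some $k$.*

iii) *If $\nu_n(k_0)$ is simple, and $E_k$ denotes the normalized quasi-periodic eigenfield for $\nu_n(k)$, then uniformly for $k$ near $k_0$ and $w$ bounded away from $0$,*
$$\nu_n(k,W,w)=\nu_n(k)+(WE_k,E_k)_K+O(\|W\|^2).$$

*Proof.* Write $P=P_k$. The Schur complement of $A_k+W_k-w$ in $\ker P$ is $A_k^\perp+\widehat W-w$, where

$$\widehat W=(I-P)\big(W_k+W_kP(w-PW_kP)^{-1}PW_k\big)(I-P),\qquad\|\widehat W\|\le2\|W\|\le\tfrac12 .$$

Let $\nu_n(k,W,w)$ be the eigenvalues of $A_k^\perp+\widehat W$. They are continuous because the compact operator $(A_k+\widehat W+1)^{-1}-P$ is. The min-max principle gives i), and first order perturbation theory gives iii). Claim ii) follows from the Schur factorization and the norm resolvent continuity of $A_k+W_k$ in $k$. ∎

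The next result shows that gaps near the pole are short. It will turn a measure estimate into a count of gaps.

**Proposition 2.3.** *For small $\delta>0$, every interval contained in $\rho(\mathcal T)\cap(c-\delta,c-\delta/2)$ has length at most $C\delta^{3/2}$.*

*Proof.* Let $[\lambda_1,\lambda_2]$ be such an interval. Parametrize it by $z\in[z_1,z_2]$, and let $z_*$ be the midpoint. The inverse $R=\mathcal T^{-1}$ satisfies $\mathrm dR/\mathrm dz\ge R\chi_\Omega R$, since $\mathrm dw/\mathrm dz\ge0$. For a unit vector $f\in L^2(\Omega)$, the function $g=(Rf,f)$ therefore satisfies $\mathrm dg/\mathrm dz\ge g^2$. As $g$ is finite on $[z_1,z_2]$, this forces $|g(z_*)|\le2/(z_2-z_1)$. Hence $\|\chi_\Omega R\chi_\Omega\|\le2/(z_2-z_1)$ at $z_*$.

Fix $0\ne\phi\in C_0^\infty(D)$ and put $u_0=\phi\,\mathrm e^{\mathrm i\sqrt{z_*}x_1}e_3$. Let $u=\operatorname{curl}u_0$ in the Maxwell case and $u=u_0$ in the TM case. Then $u$ is divergence free, supported in $D$, and $\|(L-z_*)u\|\le C\sqrt{z_*}\|u\|$. Thus $z_2-z_1\le C\sqrt{z_*}\le C\delta^{-1/2}$. Finally, $z'(\lambda)\ge C^{-1}\delta^{-2}$ on the interval. ∎

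## 3. One inclusion case: estimates for the scattered field

### 3.1. A reference problem

Fix an open ball $U\supset\overline{D^{d_0}}$ and put $G=U\setminus\overline D$. Let $A_G$ be the operator with form $\|\operatorname{curl}E\|^2$ on $V(G)$. By Proposition 2.1 ii), its spectrum outside $0$ is discrete.

Choose $0\le q_0\in C_0^\infty(G)$, not identically zero on any component of $G$. By analyticity, $(q_0E,E)>0$ for every non-zero $E\in\ker(A_G-w_0)$. First order perturbation theory shows that a small positive multiple $q$ of $q_0$ satisfies $w_0\in\rho(A_G+q)$ and $q\le|w_0|/4$. Let $\mathbb D\subset\rho(A_G+q)$ be a closed disc with centre $w_0$ and radius at most $|w_0|/4$. For $w\in\mathbb D$ put $r_\infty(w)=(A_G+q-w)^{-1}$.

On $V(U)$ we use the form and the norm

$$\mathfrak s_{z,w}[u,v]=(\operatorname{curl}u,\operatorname{curl}v)+((q-w)u,v)_G-z(u,v)_D,\qquad\|u\|_z^2=\|u\|_V^2+|z|\,\|u\|_D^2 .$$

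Let $S(z,w):V(U)\to V(U)'$ be the corresponding operator. When it has an inverse $r(z,w)$, we define an operator in $L^2(G)$ by

$$F(z,w)f=\big(r(z,w)f\big)\big|_G-r_\infty(w)f .$$

It compares the penetrable inclusion with the perfect conductor.

**Lemma 3.1.** *There is $z_0\ge1$ such that $S(z,w)$ is Fredholm of index $0$ for $|z|\ge z_0$, $w\in\mathbb D$. If in addition $\operatorname{Re}z\le|z|/2$, then $S(z,w)$ is invertible and*

$$\|u\|_z\le C\sup_{v\ne0}\frac{|\mathfrak s_{z,w}[u,v]|}{\|v\|_z},\qquad u\in V(U).\tag{3.1}$$

*Proof.* Decompose $V(U)=X\oplus Y$ with $Y=\nabla H_0^1(U)$. Then $X$ is compactly embedded in $L^2(U)$. Decompose further $Y=Y_0\oplus Y_1$, where $Y_0=\{y\in Y:y|_D=0\}$.

Given $y=\nabla p\in Y$, subtract from $p|_D$ its mean on each component of $D$, and extend the result to $\tilde p\in H_0^1(U)$ with $\|\nabla\tilde p\|\le C\|y\|_D$. Since $y-\nabla\tilde p\in Y_0$, the $Y_1$-component of $y$ satisfies

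$$\|y_1\|\le C\|y\|_D.\tag{3.2}$$

On $Y_0$ the form differs from $-w_0(\cdot,\cdot)$ by a form of norm at most $|w_0|/2$, so it is uniformly invertible there. Its Schur complement on $Y_1$ is $-z(\cdot,\cdot)_D+O(1)$, which is invertible for large $|z|$ by (3.2). On $X$ the form is the scalar product of $V(U)$ plus a compact form, and the terms coupling $X$ and $Y$ are compact. This proves the first claim.

Suppose that (3.1) fails for all choices of $z_0$ and $C$. Then there are $z_n\to\infty$ with $\operatorname{Re}z_n\le|z_n|/2$, $w_n\to w\in\mathbb D$, and $u_n$ with $\|u_n\|_{z_n}=1$, for which the supremum tends to $0$. Since $\|u_n\|_D\to0$, every weak limit $u$ lies in $V(G)$. Testing with $v\in V(G)$ gives $(A_G+q-w)u=0$, so $u=0$.

Hence the $X$-component of $u_n$ tends to $0$ in $L^2$. By (3.2), so does the $Y_1$-component. Testing with the $Y_0$-component shows that it also tends to $0$. Thus $\|u_n\|\to0$. With $a_n=\|\operatorname{curl}u_n\|^2$ and $b_n=|z_n|\|u_n\|_D^2$, testing with $u_n$ gives

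$$a_n+b_n\to1,\qquad a_n-b_nz_n/|z_n|\to0 .$$

But the squared modulus of the last expression is at least $a_n^2-a_nb_n+b_n^2\ge(a_n+b_n)^2/4$, a contradiction. Invertibility follows from (3.1) since the index is $0$. ∎

### 3.2. The skin effect

**Proposition 3.2.** *If $w\in\mathbb D$, $|z|\ge z_0$ and $\operatorname{Re}z\le|z|/2$, then $\|F(z,w)\|\le C|z|^{-1/2}$.*

*Proof.* For $f\in L^2(G)$ put $E=r_\infty(w)f$ and $H=\operatorname{curl}E$. Then $\operatorname{curl}H=f+(w-q)E$ in $G$. The functional

$$\ell_{f,w}(v):=(f,v)_G-\mathfrak s_{z,w}[E,v]=(\operatorname{curl}H,v)_G-(H,\operatorname{curl}v)_G,\qquad v\in V(U),$$

is independent of $z$ and vanishes on $V(G)$. We claim that

$$|\ell_{f,w}(v)|\le C|z|^{-1/4}\|f\|\,\|v\|_z.\tag{3.3}$$

In the TM case $\ell_{f,w}(v)=\pm\int_{\partial D}\partial_{\mathbf n}E\cdot\bar v$. Then (3.3) follows from Proposition 2.1 iv) and the trace inequality $\|v\|_{\partial D}^2\le C\|v\|_D\|v\|_{H^1(D)}$.

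In the Maxwell case, Proposition 2.1 iii) and (2.1) give $H=Z+\nabla p$ in $G$, with $\operatorname{div}Z=0$ and $\|Z\|_{H^1(\mathbb R^3)}+\|p\|_{H^1(G)}\le C\|f\|$. Since $E\in V(G)$, the field $H$ is orthogonal to $\nabla H^1(G)$. Hence $\Delta p=0$ in $G$ and $\partial_{\mathbf n}p=-\mathbf n\cdot Z\in L^2(\partial G)$. By Proposition 2.1 iv), $\|p\|_{H^1(\partial D)}\le C\|f\|$.

In each Lipschitz chart extend $p|_{\partial D}$ into $D$ constantly in the graph direction, and combine these extensions by a partition of unity. With this definition of $p$ in $D$, the field $Z+\nabla p$ extends $H$ to $H(\operatorname{curl};U)$, with norm at most $C\|f\|$. Its squared $L^2$-norm over the layer $\{x\in D:\operatorname{dist}(x,G)<\theta\}$ is at most $C\theta\|f\|^2$. Multiplying by $(1-\operatorname{dist}(x,G)/\theta)_+$, where $0<\theta\le1$, we obtain an extension $\widetilde H$ with

$$\|\widetilde H\|_D\le C\theta^{1/2}\|f\|,\qquad\|\operatorname{curl}\widetilde H\|_D\le C\theta^{-1/2}\|f\| .$$

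Integration by parts in $U$ gives $\ell_{f,w}(v)=(\widetilde H,\operatorname{curl}v)_D-(\operatorname{curl}\widetilde H,v)_D$. The choice $\theta=|z|^{-1/2}$ proves (3.3).

Now let $u=r(z,w)f-E$. For $v\in V(U)$ and $g\in L^2(G)$,

$$\mathfrak s_{z,w}[u,v]=\ell_{f,w}(v),\qquad(g,F(z,w)f)=\ell_{g,\bar w}(u).\tag{3.4}$$

The second identity holds because the first gives $\mathfrak s_{z,w}[u,r_\infty(\bar w)g]=0$. By (3.1) and (3.3), $\|u\|_z\le C|z|^{-1/4}\|f\|$. A second application of (3.3) completes the proof. ∎

### 3.3. Estimates on the real axis

Choose $0<s<d_0/12$ such that $q=0$ on $D^{6s}$. Let $\varphi\in C_0^\infty(D^{3s})$ be real with $\varphi=1$ on $D^{2s}$. The commutator $Q=[L,\varphi]$ is a formally skew-adjoint differential operator of first order. Its coefficients are supported in the collar

$$K=\{x:2s\le\operatorname{dist}(x,D)\le3s\}.$$

Every $u\in\operatorname{ran}F(z,w)$ solves $(L+q-w)u=0$ in $G$, and hence $(\Delta+w)u=0$ in $D^{6s}\setminus\overline D$. Let $\kappa$ be a radial mollifier supported in $|x|<s$. By the mean value theorem for the Helmholtz equation, $\kappa*u=m(w)u$ near $K$, with an entire function $m$ that is real on $\mathbb R$. We take the support of $\kappa$ so small that $|m|\ge1/2$ on $\mathbb D$. The operator $Bu=Q(\kappa*u)$ has a smooth compactly supported kernel, does not depend on $z$ or $w$, and satisfies

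$$QF(z,w)=m(w)^{-1}BF(z,w).\tag{3.5}$$

We define the *transition operator* in $L^2(K)$ by

$$\tau(z,w)=m(w)^{-2}BF(z,w)B^* .$$

For real $z,w$ it is self-adjoint and commutes with complex conjugation. We write $F(\lambda)$ and $\tau(\lambda)$ for the values at $(z(\lambda),w(\lambda))$, and put $\|\tau(\lambda)\|=\infty$ where $S$ is not invertible.

The following lemma is the classical weak type inequality in local form.

**Lemma 3.3.** *Let $N$ be holomorphic with $\operatorname{Im}N\ge0$ in the half-disc $|\lambda-c|<2\delta$, $\operatorname{Im}\lambda>0$. Then its boundary values satisfy, with an absolute constant $C$,*

$$|\{\lambda\in(c-\delta,c):|N(\lambda)|>y\}|\le C\delta\,|N(c+\mathrm i\delta)|/y,\qquad y>0.$$

*Proof.* The harmonic function

$$\operatorname{Re}\frac N{N+\mathrm iy}=\frac{|N|^2+y\operatorname{Im}N}{|N|^2+2y\operatorname{Im}N+y^2}$$

takes values in $[0,1]$. It is at most $|N|/y$, and it is at least $1/2$ where $|N|\ge y$. Apply Poisson's formula at $c+\mathrm i\delta$. The harmonic measure of the half-disc at this point has density at least $C^{-1}\delta^{-1}$ on $(c-\delta,c)$. ∎

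**Theorem 3.4.** *There are $C,\delta_0>0$ such that, for all $\eta>0$ and $0<\delta<\delta_0$,*

$$|\{\lambda\in(c-\delta,c):\|\tau(\lambda)\|>\eta\}|\le C\delta^{3/2}/\eta .$$

*Moreover, $\|\tau(\lambda)\|\le C(\lambda-c)^{1/2}$ for every $\lambda\in(c,c+\delta_0)$.*

*Proof.* The last claim follows from Proposition 3.2. By Lemma 3.1 and the analytic Fredholm theorem, $r(z(\lambda),w(\lambda))$ is meromorphic in a punctured disc around $c$. We have

$$\operatorname{Im}\mathfrak s_{z,w}[u,u]=-\operatorname{Im}z\,\|u\|_D^2-\operatorname{Im}w\,\|u\|_G^2.$$

For non-real $\lambda$, an element of $\ker S$ therefore vanishes on $D$, so it lies in $\ker(A_G+q-w)=\{0\}$. Thus all poles are real. The same identity gives $\operatorname{Im}(rf,f)\ge0$ for $\operatorname{Im}\lambda>0$. Also $\operatorname{Im}(r_\infty f,f)=\operatorname{Im}w\,\|r_\infty f\|^2\le M\operatorname{Im}\lambda\,\|f\|^2$ for some constant $M>0$. Hence

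$$N_f(\lambda):=(F(\lambda)f,f)+M(\lambda-c)\|f\|^2\tag{3.6}$$

has non-negative imaginary part in the upper half-disc. By Proposition 3.2, $|N_f(c+\mathrm i\delta)|\le C\delta^{1/2}\|f\|^2$. Lemma 3.3 and polarization give, for unit vectors $f,g$,

$$|\{\lambda\in(c-\delta,c):|(F(\lambda)f,g)|>y\}|\le C\delta^{3/2}/y.\tag{3.7}$$

Here the second term in (3.6) is harmless if $y\ge2M\delta$, and for smaller $y$ the estimate is trivial.

Write $B=\sum_j\mu_j(\cdot,f_j)g_j$ with singular values $\mu_j>0$ and orthonormal systems $(f_j)$, $(g_j)$. Since the kernel of $B$ is smooth and compactly supported, $b:=\sum_j\mu_j^{1/2}<\infty$. By (3.7), the inequalities

$$|(F(\lambda)f_j,f_i)|\le y(\mu_i\mu_j)^{-1/2}\quad\text{for all }i,j$$

hold outside a set of measure at most $Cb^2\delta^{3/2}/y$. Where they hold,

$$\|\tau(\lambda)\|\le4\sum_{i,j}\mu_i\mu_j|(F(\lambda)f_j,f_i)|\le4b^2y .$$

Take $y=\eta/(4b^2)$. ∎

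## 4. Multi-inclusion case: density of the spectrum and band gaps

### 4.1. Reduction to perfect conductors

Fix $\eta_0>0$ such that $2\eta_0\|r_\infty(w)\|\le1$ and $8\eta_0\le\min\{1,|w|\}$ on $\mathbb D$. We call a real pair $(z,w)$ with $|z|\ge z_0$, $w\in\mathbb D$ *non-resonant* if $S(z,w)$ is invertible and $\|\tau(z,w)\|\le\eta_0$. For such a pair,

$$W=W(z,w):=-(I+\tau r_\infty)^{-1}\tau=-\tau+\tau r_\infty\tau-\cdots$$

is a self-adjoint operator in $L^2(K)$ with

$$\|W\|\le2\|\tau\|,\qquad\|W+\tau\|\le C\|\tau\|^2.\tag{4.1}$$

Each inclusion can now be replaced, without any error, by a perfect conductor surrounded by the potential $W$.

**Proposition 4.1.** *If $(z,w)$ is non-resonant, then*

$$0\in\sigma(T(z,w))\iff w\in\sigma(A+\mathbf W).$$

*In the periodic case the same equivalence holds in each Floquet fibre.*

*Proof.* For $u=Ff$ we have $(1-\varphi)u\in V(G)$ and $(L+q-w)(1-\varphi)u=-Qu$. By (3.5), $(1-\varphi)F=-m^{-1}r_\infty BF$. Combining this identity with its adjoint gives

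$$(1-\varphi)F(1-\varphi)=r_\infty\tau r_\infty .$$

Put $r_1=r(z,w)$ and $r_2=(A_G+q+W-w)^{-1}$. The latter exists and equals $r_\infty+r_\infty\tau r_\infty$, because $I+Wr_\infty=(I+\tau r_\infty)^{-1}$. Consequently,

$$r_1g=r_2g\ \text{ in }U\setminus D^{3s}\qquad\text{if }g\in L^2(U)\text{ vanishes on }D^{3s}.\tag{4.2}$$

Let $\psi\in C_0^\infty(D^{5s})$ be real with $\psi=1$ on $D^{4s}$. Both $r_1$ and $r_2$ are bounded from the anti-dual of the respective form domain to that domain. By mollification, (4.2) therefore also holds for

$$g=[L,\psi]E=\operatorname{curl}(\nabla\psi\times E)+\nabla\psi\times\operatorname{curl}E$$

whenever $E$ and $\operatorname{curl}E$ are locally square integrable. The dual norm of $g$ is controlled by their $L^2$-norms on $\operatorname{supp}\nabla\psi$.

Let $T_1=T(z,w)$ and $T_2=A+\mathbf W-w$, and suppose that $T_2$ is invertible. Let $E\in\operatorname{dom}T_1$ and $f=T_1E$. Denote by $\psi_j$, $r_{1,j}$, $r_{2,j}$ the translates of $\psi$, $r_1$, $r_2$ by $x_j$, and put

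$$g_j=[L,\psi_j]E,\qquad e_j=r_{1,j}\psi_jf,\qquad u_j=r_{2,j}g_j+(1-\psi_j)e_j .$$

The global and local operators agree on fields supported in $\operatorname{supp}\psi_j$. Hence

$$\psi_jE=r_{1,j}g_j+e_j,\qquad\sum_j\|e_j\|_V^2\le C\|f\|^2.\tag{4.3}$$

By (4.2), $u_j=\psi_j(E-e_j)$ outside $D_j^{3s}$. In particular, $u_j$ is supported in $\operatorname{supp}\psi_j$. The field $E'=(1-\sum_j\psi_j)E+\sum_ju_j$ belongs to the form domain of $T_2$. On applying $T_2$ the terms $g_j$ cancel, and

$$T_2E'=\Big(1-\sum_j\psi_j^2\Big)f-\sum_j[L,\psi_j]e_j .$$

The right-hand side has dual norm at most $C\|f\|$, so $\|E'\|_V\le C\|f\|$. Outside $\bigcup_jD_j^{3s}$ we have $E=E'+\sum_j\psi_je_j$. This bounds $E$ and $\operatorname{curl}E$ there, and so $\sum_j\|g_j\|_{V'}^2\le C\|f\|^2$. Now (4.3) gives $\|E\|\le C\|f\|$. Since $T_1$ is self-adjoint, it is invertible.

Because $W\psi=\psi W=W$, the argument remains valid with the indices $1$ and $2$ interchanged. For a Floquet fibre, apply it to quasi-periodic fields and take norms over one period cell. ∎

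### 4.2. The spectrum below the pole

**Theorem 4.2.** *The following statements hold for all sufficiently small $\delta>0$.*

i) *If $w_0\notin\Sigma$, then $(c,c+\delta)\subset\rho(\mathcal T)$ and*
$$|\sigma(\mathcal T)\cap(c-\delta,c)|\le C\delta^{3/2}.$$
*The interval $(c-\delta,c-\delta/2)$ contains at least $C^{-1}\delta^{-1/2}$ band gaps. In particular, infinitely many band gaps accumulate at $c$. Periodicity is not required.*

ii) *If the crystal is periodic and $\min\nu_n<w_0<\max\nu_n$ for some $n$, then*
$$|\rho(\mathcal T)\cap(c-\delta,c)|\le C\delta^{3/2}.$$

*Proof.* i) Fix $0<\eta\le\eta_0$ with $3\eta<\operatorname{dist}(w_0,\Sigma)$. If $|w(\lambda)-w_0|\le\eta$ and $\|\tau(\lambda)\|\le\eta$, then $w(\lambda)\notin\sigma(A+\mathbf W)$ by (4.1). Proposition 4.1 therefore shows that, near $c$,

$$\sigma(\mathcal T)\subset\{\lambda:\|\tau(\lambda)\|>\eta\}.\tag{4.4}$$

Theorem 3.4 gives the first two claims. Thus $\rho(\mathcal T)\cap(c-\delta,c-\delta/2)$ has measure at least $\delta/4$. By Proposition 2.3 its components have length at most $C\delta^{3/2}$, and all but at most two of them are band gaps.

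ii) Choose $k_\pm$ and $0<\eta\le\eta_0$ with $\nu_n(k_-)+5\eta<w_0<\nu_n(k_+)-5\eta$. If $|w(\lambda)-w_0|\le\eta$ and $\|\tau(\lambda)\|\le\eta$, then Proposition 2.2 i) gives $\nu_n(k_-,W,w)<w<\nu_n(k_+,W,w)$. By continuity, $\nu_n(k,W,w)=w$ for some $k$. Hence $\lambda\in\sigma(\mathcal T)$ by Propositions 2.2 ii) and 4.1. Now apply Theorem 3.4. ∎

We call $w_0$ a *simple edge* of $\Sigma$ if it is a simple eigenvalue of some $A_{k_0}$, and is not an eigenvalue of $A_k$ unless $k\equiv\pm k_0$ modulo the dual lattice.

**Theorem 4.3.** *Let the crystal be periodic, let $\partial D$ be of class $C^\infty$, and let $w_0$ be a simple edge of $\Sigma$. Then*

$$\lim_{\delta\searrow0}\delta^{-1}|\sigma(\mathcal T)\cap(c-\delta,c)|=\tfrac12 .$$

*Proof.* *Step 1: reduction to a scalar function.* Let $w_0=\nu_n(k_0)$, with normalized quasi-periodic eigenfield $E_0$. No other band contains $w_0$. Since $d\ge2$, the function $\nu_n-w_0$ does not change sign. We assume $\nu_n\ge w_0$; otherwise one replaces minima by maxima and reverses the corresponding inequalities.

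For $\lambda$ near $c$ and small $\|\tau(\lambda)\|$, Propositions 2.2 and 4.1 show that $\lambda\in\sigma(\mathcal T)$ if and only if $\min_k\nu_n(k,W,w)\le w$. A minimizing $k$ satisfies $\nu_n(k)\le w_0+8\|\tau\|$, so it approaches $\{\pm k_0\}$ as $\|\tau\|\to0$. The eigenfield at $-k_0$ is $\overline{E_0}$. Proposition 2.2 iii) and (4.1) yield

$$\min_k\nu_n(k,W,w)=w_0-(\tau E_0,E_0)_K+o(\|\tau\|).$$

Put $f=QE_0$. By (3.5) and its adjoint, $(\tau E_0,E_0)_K=(Ff,f)$. With $N_f$ from (3.6) we obtain

$$\min_k\nu_n(k,W,w)-w=-N_f(\lambda)+o(\|\tau(\lambda)\|)+O(|\lambda-c|).\tag{4.5}$$

*Step 2: asymptotics to the right of the pole.* Let $\lambda\searrow c$, so that $t=-z(\lambda)\to+\infty$ and $w-w_0=O(t^{-1})$. Put $f_w=f-(w-w_0)\varphi E_0$. Then $r_\infty(w)f_w=\varphi E_0$, and therefore

$$\ell(v):=\ell_{f_w,w}(v)=\int_{\partial D}J\cdot\bar v,\qquad J=\pm\,\mathbf n\times\operatorname{curl}E_0 .$$

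The field $J$ is smooth by elliptic regularity. It is not zero: otherwise $E_0$, extended by zero, would solve $LE_0=w_0E_0$ in $\mathbb R^d$ and would vanish by analyticity.

Let $y$ be the signed distance to $\partial D$, positive in $D$. Extend $J$ smoothly, with support near $\partial D$ and $J\cdot\nabla y=0$. Put $v_t=t^{-1/2}J\mathrm e^{-\sqrt t\,y_+}$. Then $\operatorname{curl}v_t=\chi_D\Phi+O(t^{-1/2})$, where $\Phi=-(\nabla y\times J)\mathrm e^{-\sqrt t\,y}$. In $D$ we have $\operatorname{curl}\Phi=-tv_t+O(1)$, and integration by parts gives

$$(\Phi,\operatorname{curl}v)_D=(\operatorname{curl}\Phi,v)_D+\ell(v).$$

Hence $\mathfrak s_{z,w}[v_t,v]=\ell(v)+O(t^{-1/2})\|v\|_z$. By (3.1), the solution $u$ of $\mathfrak s_{z,w}[u,\cdot]=\ell$ satisfies $\|u-v_t\|_z=O(t^{-1/2})$. Now (3.3) and (3.4) give

$$(Ff_w,f_w)=\ell(u)=t^{-1/2}\|J\|_{\partial D}^2+O(t^{-3/4}).$$

Replacing $f_w$ by $f$ changes this by $O(t^{-3/2})$. Thus, for $\zeta>0$ and $\delta\searrow0$,

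$$N^\delta(\zeta):=\delta^{-1/2}N_f(c+\delta\zeta)\longrightarrow\alpha\sqrt\zeta,\qquad\alpha=\beta^{-1/2}\|J\|_{\partial D}^2>0.\tag{4.6}$$

*Step 3: distribution to the left of the pole.* By Proposition 3.2 and Vitali's theorem, (4.6) holds for $\operatorname{Re}\zeta>0$. Vitali's theorem applied to the bounded functions $(N^\delta+\mathrm i)^{-1}$ extends it to $\operatorname{Im}\zeta>0$.

For $a\in\mathbb R$, the harmonic functions $\pi^{-1}\arg(N^\delta-a)$ take values in $[0,1]$, and their domains exhaust the upper half-plane. Their boundary values are almost everywhere the indicator functions of $\{N^\delta<a\}$. Every weak-$*$ limit of these indicators has Poisson integral $\pi^{-1}\arg(\alpha\sqrt\zeta-a)$. Integrating over $(-1,0)$, we find

$$\delta^{-1}\big|\{\lambda\in(c-\delta,c):N_f(\lambda)<a\sqrt\delta\}\big|\longrightarrow\frac12+\frac1\pi\int_0^1\arctan\frac a{\alpha\sqrt x}\,\mathrm dx.\tag{4.7}$$

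Fix $a,b>0$. By Theorem 3.4, $\|\tau(\lambda)\|\le b\sqrt\delta$ outside a subset of $(c-\delta,c)$ of measure at most $C\delta/b$. Outside this subset the errors in (4.5) are $o(\sqrt\delta)$. There, for small $\delta$, the inequality $N_f(\lambda)\ge a\sqrt\delta$ implies $\lambda\in\sigma(\mathcal T)$, while $N_f(\lambda)<-a\sqrt\delta$ implies $\lambda\in\rho(\mathcal T)$. Use (4.7) for $\pm a$, and then let $b\to\infty$ and $a\to0$. ∎

### 4.3. The band gap above the pole

**Theorem 4.4.** *Let the crystal be periodic and let $w(\cdot)$ be non-constant, as it is in (1.1). If $(w_0,w_0+\varepsilon)\cap\Sigma=\emptyset$ for some $\varepsilon>0$, then $(c,c+\delta)\subset\rho(\mathcal T)$ for some $\delta>0$. Otherwise $(c,c+\delta)\subset\sigma(\mathcal T)$ for some $\delta>0$.*

*Proof.* Put $H_t=L+t\chi_\Omega$, so that $T(w-t,w)=H_t-w$. By Proposition 3.2, the pairs $(w-t,w)$ with real $w\in\mathbb D$ and large $t$ are non-resonant, with $\|W\|\le Ct^{-1/2}$. As $\lambda\searrow c$ we have $t=w(\lambda)-z(\lambda)\to+\infty$, and $w(\lambda)$ decreases strictly to $w_0$.

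Suppose that $(w_0,w_1]\subset\mathbb D\setminus\Sigma$ for some $w_1>w_0$. We claim that, for some $t_0$,

$$(w_0,w_1]\subset\rho(H_t)\qquad\text{for all }t\ge t_0.\tag{4.8}$$

By Proposition 4.1 there is $t_0$ with $w_1\in\rho(H_t)$ for $t\ge t_0$. The resolvent $R_t=(H_t-w_1)^{-1}$ is non-increasing on $[t_0,\infty)$, since its derivative is $-R_t\chi_\Omega R_t$. For $w\in(w_0,w_1)$, the inclusion $[w,w_1]\subset\rho(H_t)$ is equivalent to $\min\sigma(R_t)>(w-w_1)^{-1}$. This holds for large $t$ by Proposition 4.1, and hence for all $t\ge t_0$ by monotonicity. This proves (4.8) and the first assertion.

In the remaining case, since the family of bands is locally finite, there are $n$ and $k_\pm$ with $\nu_n(k_-)\le w_0<\nu_n(k_+)$. The spectrum of $A_{k_-}$ is discrete near $w_0$, so the proof of (4.8) applies to the fibre $k_-$, with suitable $w_1$ and large $t_0$. For $w\in(w_0,w_1]$, the continuous function

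$$t\mapsto\nu_n\big(k_-,W(w-t,w),w\big)-w$$

therefore has no zero on $[t_0,\infty)$. Its limit at infinity is negative, so it is negative throughout. For $\lambda>c$ close to $c$ we thus have $\nu_n(k_-,W,w)<w<\nu_n(k_+,W,w)$. As in Theorem 4.2 ii), this gives $\lambda\in\sigma(\mathcal T)$. ∎

**Remark 4.5.** Theorem 4.2 ii) does not decide whether the number of gaps is finite; it shows that they occupy a vanishing proportion of the frequencies. Connected Lorentz phases and damped materials are not covered by our results.

## 5. Application to opals

### 5.1. The physical problem

Let $d=3$, and let $x_j$ be the centres of a packing of unit balls. We write $i\sim j$, and speak of a *contact*, if $|x_i-x_j|=2$. We assume that, for some $\Lambda\ge1$:

- **(P1)** if $i\ne j$, then $i\sim j$ or $|x_i-x_j|\ge2+1/\Lambda$;
- **(P2)** every point of $\mathbb R^3$ lies within distance $\Lambda$ of a centre;
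- **(P3)** any two centres $x_i,x_j$ are joined by a chain of at most $\Lambda|x_i-x_j|$ contacts.

Every periodic packing with connected contact graph has these properties. So do all stackings of close-packed layers, with a common $\Lambda$. The inclusions are the slightly smaller balls $D_j=\{|x-x_j|<1-h\}$, where $0<h<1/4$.

To apply Theorem 4.2 i) we need a gap for perfectly conducting spheres. Such gaps were observed in [SYW+98], [ZLW+00], and a planar network model was derived by matched asymptotics in [VSC17]. The mechanism is that two nearly touching spheres have a capacitance of order $|\log h|$ [Kel63]. We now give a proof.

### 5.2. Perfectly conducting spheres

**Theorem 5.1.** *There are $\nu_*,C_*>0$, depending only on $\Lambda$, such that*

$$\Sigma\cap\big(C_*/|\log h|,\ \nu_*\big)=\emptyset .$$

*Proof.* All constants in this proof depend only on $\Lambda$. We shall split every $E\in V(\Omega')$ as $E=E_++E_-$, with $E_-\in V(\Omega')$ and

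$$\|E_+\|\le C\|\operatorname{curl}E\|,\qquad\|\operatorname{curl}E_-\|\le C|\log h|^{-1/2}\|E\|_V.\tag{5.1}$$

This suffices. Indeed, let $\nu\in\Sigma\cap(0,1]$, and let $E$ run through a sequence of unit vectors with $(A-\nu)E\to0$. Then $\|\operatorname{curl}E\|^2\to\nu$ and

$$1=(E,E_+)+\nu^{-1}(\operatorname{curl}E,\operatorname{curl}E_-)+o(1).$$

Hence $1\le C\nu^{1/2}+C(\nu|\log h|)^{-1/2}$, which is the assertion.

*Step 1: local potentials.* Write $E=Z+\nabla p$ as in (2.1). Put

$$R=\Lambda+1,\qquad R'=4\Lambda(R+1)+R+3,\qquad O_j=\{|x-x_j|<R'\},$$

and let $m_j=\|\nabla Z\|_{O_j}$, $M_j=\sum_{x_l\in O_j}m_l$. By bounded overlap, $\sum_jM_j^2\le C\|\operatorname{curl}E\|^2$.

On $D_j$ we have $\nabla p=-Z$, so $p\in H^2(D_j)$. Subtracting an affine function, extending, and adding the affine function back, we find $p_j\in H^2_{\rm loc}(\mathbb R^3)$ with $p_j=p$ on $D_j$ and $\|\nabla^2p_j\|\le Cm_j$. The field $Z_j=Z+\nabla p_j$ vanishes on $D_j$. By Poincaré's inequality,

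$$E=Z_j+\nabla(p-p_j),\qquad\|Z_j\|_{H^1(O_j)}\le Cm_j.\tag{5.2}$$

For $i\sim j$ let $x_{ij}=(x_i+x_j)/2$, and define the *voltage* $v_{ij}=(p_j-p_i)(x_{ij})$. Since $\nabla(p_j-p_i)=Z_j-Z_i$, the Sobolev and Morrey inequalities give

$$|(p_j-p_i)(x)-v_{ij}|\le C|x-x_{ij}|^{1/2}(m_i+m_j),\qquad|x-x_{ij}|<R'-1.\tag{5.3}$$

Call $i,j$ *neighbours* if $|x_i-x_j|\le2R+2$. All double sums below run over neighbours. Put $v_{ii}=0$. For distinct neighbours not in contact, let $v_{ij}$ be the sum of the voltages along a fixed chain from (P3). Adding (5.3) along the chain gives, for all neighbours,

$$|(p_j-p_i)(x)-v_{ij}|\le CM_i,\qquad|x-x_i|\le R+1.\tag{5.4}$$

*Step 2: the voltages are small.* For $i\sim j$ choose coordinates $x=(x',x_3)$ in which $x_i=-e_3$ and $x_j=e_3$. The neck between the two balls is

$$\mathcal C_{ij}=\{|x'|<\tfrac12,\ |x_3|<g(x')\},\qquad g(x')=1-\sqrt{(1-h)^2-|x'|^2}.$$

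The function $g$ is comparable to $h+|x'|^2$. Hence $|x-x_{ij}|\le C(h+|x'|)$ on the closed neck, and

$$\int_{|x'|<1/2}\frac{\mathrm dx'}g\ge C^{-1}|\log h|,\qquad\int_{|x'|<1/2}\frac{h+|x'|}g\,\mathrm dx'\le C.\tag{5.5}$$

The function $p-p_i$ vanishes on $D_i$ and equals $p_j-p_i$ on $D_j$. The Cauchy–Schwarz inequality on vertical segments and (5.2) give

$$\int_{|x'|<1/2}\frac{|(p_j-p_i)(x',g(x'))|^2}{2g(x')}\,\mathrm dx'\le\|E-Z_i\|_{\mathcal C_{ij}}^2 .$$

By (5.3) and (5.5), it follows that $|\log h|\,|v_{ij}|^2\le C(\|E\|_{\mathcal C_{ij}}^2+M_i^2)$. The chosen chains have bounded length, and each contact lies in boundedly many of them. Therefore

$$\sum_{i,j}|v_{ij}|^2\le C|\log h|^{-1}\|E\|_V^2.\tag{5.6}$$

*Step 3: a partition of unity.* In $\Omega'$ put

$$\varrho_j=\operatorname{dist}(\cdot,D_j),\qquad\omega_j=\big((R-\varrho_j)_+/\varrho_j\big)^2,\qquad\xi_j=\omega_j\Big/\sum_l\omega_l ,$$

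and let $\xi_j=\delta_{jl}$ on $\overline{D_l}$. At a point of $\Omega'$ let $\varrho_{(1)}\le\varrho_{(2)}\le\varrho_{(3)}$ be the three smallest distances. Only boundedly many $\omega_l$ are non-zero there, and their sum is at least $\varrho_{(1)}^{-2}$ by (P2). Differentiation gives

$$\xi_j\le C\varrho_{(1)}^2/\varrho_j^2,\qquad|\nabla\xi_j|\le C\varrho_{(1)}/\varrho_j^2,\qquad\text{hence}\quad|\xi_i\nabla\xi_j|\le C/(\varrho_i+\varrho_j).\tag{5.7}$$

Three points at mutual distance at least $2$ do not fit in a ball of radius less than $2/\sqrt3$. So $\varrho_{(3)}\ge2/\sqrt3-1$, and $\nabla\xi_l=O(\varrho_{(1)})$ except for the two nearest balls. For the second nearest ball the gradient is a vector $\gamma=O(1/\varrho_{(2)})$. For the nearest it is $-\gamma+O(\varrho_{(1)})$, since $\sum_l\nabla\xi_l=0$. As $\varrho_{(2)}\ge h$, the $\xi_j$ are Lipschitz on $\mathbb R^3$. As $\gamma\times\gamma=0$, we also obtain, uniformly in $h$,

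$$|\nabla\xi_i\times\nabla\xi_j|\le C.\tag{5.8}$$

*Step 4: the splitting.* We use the Whitney-type fields $\xi_i\nabla\xi_j$ and define

$$E_-=\nabla\Big(p-\sum_j\xi_jp_j\Big)+\sum_{i,j}v_{ij}\,\xi_i\nabla\xi_j,$$

$$E_+=\sum_j\xi_jZ_j+\sum_{i\ne j}(p_j-p_i-v_{ij})\,\xi_i\nabla\xi_j .$$

Multiplying the identity in (5.2) by $\xi_j$ and summing over $j$ shows that $E=E_++E_-$.

For $i\ne j$ we have $\varrho_i+\varrho_j\ge C^{-1}$ in $\Omega'$, unless $i\sim j$ and $x\in\mathcal C_{ij}$. In that case

$$\varrho_i+\varrho_j\ge2\sqrt{1+|x'|^2}-2+2h\ge C^{-1}g .$$

By (5.3), (5.4) and (5.7), the $(i,j)$ term of $E_+$ has squared norm at most

$$CM_i^2\Big(1+\int_{\mathcal C_{ij}}\frac{h+|x'|}{g^2}\,\mathrm dx\Big)\le CM_i^2 .$$

The integral occurs only for contacts and is bounded by (5.5). Together with (5.2) and bounded overlap, this proves the first estimate in (5.1).

Finally, $\operatorname{curl}E_-=\sum_{i,j}v_{ij}\nabla\xi_i\times\nabla\xi_j$ in $\mathbb R^3$. So (5.6) and (5.8) give the second estimate. The field $E_-=E-E_+$ is square integrable and vanishes on $\Omega$. By Proposition 2.1 i) and a cut-off at infinity, it belongs to $V(\Omega')$. ∎

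### 5.3. Dispersive and non-dispersive spheres

**Theorem 5.2.** *Dilate a packing with (P1)–(P3) by a factor $a>0$, and place non-magnetic spheres of radius $a(1-h)$ at its centres, in vacuum. Let $0<c<\nu_*/a^2$, and let $h\in(0,1/4)$ be so small that $C_*/|\log h|<a^2c$.*

i) *Suppose that the spheres have any Lorentz permittivity with a pole at $c$. Then the Maxwell system has infinitely many complete band gaps accumulating at $c$, and its spectrum in $(c-\delta,c)$ has measure $O(\delta^{3/2})$.*

ii) *Suppose that the spheres have a constant permittivity $\epsilon_1>1$. Then the frequency $\omega=\sqrt c$ lies in a complete band gap for all $\epsilon_1$ outside a set $\mathcal E$ with $|\mathcal E\cap(1,t)|=O(\sqrt t)$ as $t\to\infty$.*

*Proof.* Dilation multiplies $\Sigma$ by $a^{-2}$, so $c\notin\Sigma$ by Theorem 5.1. In vacuum $w(\lambda)=\lambda$ and $w_0=c$. Hence i) follows from Theorem 4.2 i).

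For ii), apply Theorem 4.2 i) to the auxiliary functions $z(\lambda)=1/(c-\lambda)$ and $w\equiv c$. After the change of variables $\lambda\mapsto z$ we get, for large $t$,

$$|\{z\in(t,2t):0\in\sigma(T(z,c))\}|\le Ct^2\cdot t^{-3/2}=C\sqrt t .$$

Sum over dyadic intervals and put $z=c\,\epsilon_1$. ∎

**Remark 5.3.** The hypotheses can be met for every Lorentz material by choosing first $a$ and then $h$. Moreover, the right-hand side of (4.4) is determined by a single sphere. For fixed $a$, $h$ and material, one set of density zero at $c$ therefore contains the spectra near $c$ of all packings with the same $\Lambda$. In particular, infinitely many gaps are common to all stackings of close-packed layers.

## 6. Two planar examples

We return to two TM examples from [ELT17, Section 6]. In both, $\Gamma=\mathbb Z^2$, the set $D$ is a disc, and $A$ is the Dirichlet Laplacian outside the discs.

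### 6.1. Gallium arsenide rods in air

Here the radius is $0.475$ and $w_0=c\approx12.74$. Every line parallel to $(1,1)$ passes within distance $1/\sqrt8$ of a row of centres with spacing $\sqrt2$. Its segments outside the discs therefore have length at most

$$\sqrt2-2\sqrt{0.475^2-1/8}<0.78 .$$

The one-dimensional Poincaré inequality gives $A\ge\pi^2/0.78^2>16>w_0$. By Theorem 4.2 i), this crystal has a TM band gap above the pole and infinitely many TM band gaps below it.

### 6.2. Two dispersive materials

Here the radius is $0.2$, $\epsilon_1=1+8/(1-\lambda)$ and $\epsilon_2=4+12/(2-\lambda)$. At the pole $c=1$ we have $w_0=16$. Comparison with the free Laplacian gives $\nu_1(\pi,\pi)\ge2\pi^2>16$. With $l=\log2.5$, the test function $\min\{\log(5|x|),l\}$ on the centred unit cell gives

$$\nu_1(0)\le\frac{2\pi l}{2\pi\big(\frac18(l^2-l+\frac12)-\frac1{100}\big)+(1-\frac\pi4)l^2}<13 .$$

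Thus $w_0$ is an interior point of the first band. By Theorem 4.4, an interval $(1,1+\delta)$ belongs to the spectrum, which proves the absence of a gap observed numerically in [ELT17]. By Theorem 4.2 ii), the spectrum has density one below the pole.
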